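\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sff}{\mathsf{f}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\title[Fibers over infinity and the volume form]{Fibers over infinity and the volume form of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the components of the fiber over infinity of any log Calabi--Yau
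compactification of a Laurent polynomial correspond to the non-zero integral points
of the dual of its Newton polytope. The proof uses only the poles of the invariant
volume form of the torus. This gives a short proof of the theorem of Cheltsov and
Przyjalkowski that, for Fano threefolds, complete intersections, and toric varieties,
the number of these components is the dimension of the anticanonical system.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Fix a smooth complex Fano variety $X$, and put $n=\dim(X)$.
Mirror Symmetry predicts that $X$ has a \emph{toric Landau--Ginzburg model}
(see \cite{Prz18b}). This is a Laurent polynomial
$\sfp\in\CC[x_1^{\pm1},\ldots,x_n^{\pm1}]$ with three properties.
Its period is the regularized quantum period of $X$; the family of its fibers has a
Calabi--Yau compactification; and $X$ degenerates to the toric Fano variety $T_\Delta$
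defined by the cones over the faces of the Newton polytope $\Delta$ of $\sfp$.
The last property is known as the \emph{toric condition}.

By a \emph{log Calabi--Yau compactification} of a Laurent polynomial $\sfp$ we mean a smooth proper
variety $Z$ with function field $\CC(x_1,\ldots,x_n)$ on which $\sfp$ defines a morphism
$\sff\colon Z\to\PP^1$ such that
$$
\sff^{*}(\infty)\sim -K_Z.
$$
In \cite{CP22} it is also required that $Z$ contains the torus and that the fiber over
infinity is reduced and has normal crossings. We will not need these assumptions.
We write $[\sff^{-1}(\infty)]$ for the number of irreducible components of this fiber.
Cheltsov and Przyjalkowski proposed the following; for threefolds it goes back to
Harder \cite{Ha16}.

\begin{conjecture}[{\cite[Conjecture~1.6]{CP22}}]
\label{conjecture:main}
Every log Calabi--Yau compactification $(Z,\sff)$ of a toric Landau--Ginzburg model of $X$ satisfies
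$$
\big[\sff^{-1}(\infty)\big]=h^0\big(\cO_X(-K_X)\big)-1.
$$
\end{conjecture}

Our aim is to give a simple proof of their main result.

\begin{theorem}[{\cite[Theorem~1.7]{CP22}}]
\label{theorem:main}
Conjecture~\ref{conjecture:main} is true in the following cases:
\begin{itemize}
\item[{\bf \S 3:}] $X$ is a threefold, and $\sfp$ is a standard rigid maximally-mutable model;
\item[{\bf \S 4:}] $X$ is a complete intersection in a projective space, and $\sfp$ is Givental's model;
\item[{\bf \S 5:}] $X$ is toric, its dual toric variety has a crepant resolution, and $\sfp$ is Givental's model.
\end{itemize}
\end{theorem}

The proof in \cite{CP22} examines one particular compactification in each case, and passes to
the others by Kawamata's theorem on flops. When $\Delta$ is reflexive, this compactification is
obtained from a crepant resolution of the dual toric variety by resolving the base locus of a
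pencil, as in \cite{Prz17,Prz18a}. Seven families of threefolds are out of reach of this
construction. They are handled one at a time, by applying the defect formula of \cite{CP18} to
the base curves and singular points of a pencil of surfaces.
Further non-reflexive examples were treated by explicit blow ups and contractions in \cite{Prz22}.

It turns out that one does not have to know how $Z$ is constructed. Put
$$
\Lambda(\sfp)=\big\{u\in\ZZ^n\ \big|\ \langle u,m\rangle\geqslant -1\text{ for all } m\in\Delta\big\}.
$$
This is the set of integral points of the polyhedron dual to $\Delta$.
It is finite exactly when the origin lies in the interior of $\Delta$.

\begin{theorem}
\label{theorem:components}
Let $\sfp$ be any Laurent polynomial such that $\Lambda(\sfp)$ is finite, and let $(Z,\sff)$ be any
log Calabi--Yau compactification of it. Then $\sff^*(\infty)$ is reduced, and its components are in
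bijection with the non-zero elements of $\Lambda(\sfp)$. In particular,
$$
\big[\sff^{-1}(\infty)\big]=|\Lambda(\sfp)|-1.
$$
\end{theorem}

\begin{example}
Let $\sfp=\frac{(x+y+1)^4}{xy}$ be the model of a del Pezzo surface of degree~$2$.
Its Newton polygon is not reflexive. The set $\Lambda(\sfp)$ consists of $(0,0)$, $(1,0)$, and $(0,1)$,
so the fiber over infinity has two components. This agrees with the construction in \cite[\S 2]{Prz22}.
\end{example}

Theorem~\ref{theorem:components} reduces Theorem~\ref{theorem:main} to the equality
\begin{equation}
\label{equation:count}
|\Lambda(\sfp)|=h^0\big(\cO_X(-K_X)\big),
\end{equation}
which takes a few lines in each case. The same argument proves Conjecture~\ref{conjecture:main}
whenever the toric degeneration is $\QQ$-Gorenstein; see Remark~\ref{remark:QG}.

Several of the ingredients are known. The count by integral points was found by Przyjalkowski
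\cite{Prz17,Prz18a} for the compactifications that he constructed in the reflexive case, and it
motivates the conjecture (see \cite[\S 1]{Prz22}). The fact that the volume form of a torus has poles
only along toric valuations is contained in \cite[Lemma~1.8]{GHK15}; we include a direct proof.
Proposition~\ref{proposition:reflexive} is the standard argument that also appears in the proof of
\cite[Theorem~3.1]{CP22}. What we add is the observation that the condition $\sff^*(\infty)\sim-K_Z$
alone forces the fiber over infinity to be the polar divisor of this form, and forces every toric
valuation at which $\sfp$ has a simple pole to appear on $Z$.

The paper is arranged as follows. Section~\ref{section:components} contains the proof of
Theorem~\ref{theorem:components}. In Sections~\ref{section:threefolds}, \ref{section:CI},
and~\ref{section:toric} we deduce the three parts of Theorem~\ref{theorem:main}.

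\section{Components of the fiber over infinity}
\label{section:components}

For $u\in\ZZ^n$, let $v_u$ be the valuation of $\CC(x_1,\ldots,x_n)$ given on Laurent polynomials by
$$
v_u\Big(\sum c_mx^m\Big)=\min\big\{\langle u,m\rangle\ \big|\ c_m\neq 0\big\}.
$$
Thus $u\in\Lambda(\sfp)$ if and only if $v_u(\sfp)\geqslant-1$. Put
$$
\Omega=\frac{dx_1}{x_1}\wedge\eta,\qquad\text{where}\qquad
\eta=\frac{dx_2}{x_2}\wedge\ldots\wedge\frac{dx_n}{x_n}.
$$
A monomial change of coordinates given by an element of $\mathrm{GL}_n(\ZZ)$ preserves $\Omega$ up to sign.
Using such a change, we can bring any $u$ to the form $(k,0,\ldots,0)$ with $k\geqslant 0$.

\begin{lemma}[{cf. \cite[Lemma~1.8]{GHK15}}]
\label{lemma:poles}
Let $E$ be a prime divisor on a smooth variety with function field $\CC(x_1,\ldots,x_n)$.
If $\Omega$ has a pole along $E$, then this pole is simple, and $\ord_E=v_u$ for some $u\neq0$.
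\end{lemma}

\begin{proof}
Let $u=(\ord_E(x_1),\ldots,\ord_E(x_n))$. We may assume that $u=(k,0,\ldots,0)$.
Let $t$ be a local equation of $E$ at its generic point. Then $x_1=\epsilon t^k$, where
$\epsilon,x_2,\ldots,x_n$ are units at this point, and
$$
\Omega=k\,\frac{dt}{t}\wedge\eta+\frac{d\epsilon}{\epsilon}\wedge\eta.
$$
The second summand is regular along $E$. So the pole is simple, $k\neq0$, and $\eta|_E\neq0$.
Hence the restrictions of $x_2,\ldots,x_n$ to $E$ are algebraically independent. This means that
$\ord_E(g)=0$ for every non-zero Laurent polynomial $g$ in $x_2,\ldots,x_n$.
Therefore the non-zero terms of a sum $\sum_j g_j(x_2,\ldots,x_n)x_1^j$ have pairwise distinct
orders $kj$ along~$E$, and the order of the sum is the least of them. Thus $\ord_E=v_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:components}]
Let $D=\sff^*(\infty)$ be the polar divisor of $\sfp$ on $Z$. Note that
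\begin{equation}
\label{equation:negative}
v_u(\sfp)\leqslant-1\quad\text{for every } u\neq0,
\end{equation}
since otherwise all positive multiples of $u$ would lie in the finite set $\Lambda(\sfp)$.

By Lemma~\ref{lemma:poles} and \eqref{equation:negative}, every pole of $\Omega$ on $Z$ is simple and
is a component of $D$. So the divisor $\divi(\Omega)+D$ is effective. It is linearly equivalent to
$K_Z+D\sim0$, and $Z$ is proper. Hence
\begin{equation}
\label{equation:divisor}
\divi(\Omega)=-D.
\end{equation}
Applying Lemma~\ref{lemma:poles} again, we see that every component $E$ of $D$ has multiplicity one,
and $\ord_E=v_u$ for some $u\neq0$. Then $v_u(\sfp)=-1$, so that $u\in\Lambda(\sfp)$.
Distinct prime divisors on $Z$ have distinct valuations. Thus $E\mapsto u$ is an injection from the
set of components of $D$ to $\Lambda(\sfp)\setminus\{0\}$.

To prove surjectivity, take a non-zero $u\in\Lambda(\sfp)$. Then $v_u(\sfp)=-1$ by
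\eqref{equation:negative}. So $u$ is primitive, and we may assume that $u=(1,0,\ldots,0)$.
Then $v_u=\ord_H$ for the divisor $H=\{x_1=0\}$ in $U=\CC\times(\CC^*)^{n-1}$.
Since $Z$ is proper, the birational map $\varphi\colon U\dashrightarrow Z$ is regular at a general point
$P\in H$. The function $1/\sfp$ vanishes at $P$, so that $\varphi(P)\in D$. Now consider the form
$$
\frac{\Omega}{\sfp}=\frac{dx_1\wedge\eta}{x_1\sfp}.
$$
On $U$, it is regular and non-zero at $P$, because $\ord_H(x_1\sfp)=0$.
On $Z$, its divisor is $-\sff^*(0)$ by \eqref{equation:divisor}. This divisor is disjoint from $D$, so
the form is regular and non-zero at $\varphi(P)$ as well. Therefore the Jacobian of $\varphi$ does not
vanish at $P$, and $\varphi$ does not contract~$H$. The proper transform of $H$ is then a component $E$
of $D$ with $\ord_E=v_u$.
\end{proof}

\begin{remark}
We did not use projectivity of $Z$, and the proof is the same if $Z$ is a smooth proper algebraic space.
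So it also covers the non-projective small resolutions that arise for the threefolds No.~2.1 and No.~10.1
(see \cite[\S 1]{Prz22}).
\end{remark}

We finish the section with a notation for computing $\Lambda(\sfp)$. Given $u\in\ZZ^r$, subtract from
all entries of $(0,u_1,\ldots,u_r)$ the least one, and call the result $e=(e_0,\ldots,e_r)$.
This identifies $\ZZ^r$ with
$$
\mathcal{E}_r=\big\{e\in\ZZ_{\geqslant0}^{r+1}\ \big|\ e_j=0\text{ for some } j\big\}.
$$
We have $v_u(x_1+\ldots+x_r+1)=-e_0$ and $v_u(x_j)=e_j-e_0$. So for any non-negative integers
$w_0,\ldots,w_r$ we get
\begin{equation}
\label{equation:block}
-v_u\left(\frac{(x_1+\ldots+x_r+1)^{w_0+\ldots+w_r}}{x_1^{w_1}\cdots x_r^{w_r}}\right)=w_0e_0+\ldots+w_re_r.
\end{equation}
Note also that $v_u$ of a sum of Laurent polynomials with positive coefficients is the minimum
of its values on the summands.

\section{Fano threefolds}
\label{section:threefolds}

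We start with an observation that is valid in any dimension.

\begin{proposition}
\label{proposition:reflexive}
If $\sfp$ is a toric Landau--Ginzburg model of $X$ whose Newton polytope $\Delta$ is reflexive,
then \eqref{equation:count} holds.
\end{proposition}

\begin{proof}
By the toric condition, $X$ and $T=T_\Delta$ are fibers of a flat proper family over a curve.
Since $\Delta$ is reflexive, $T$ is Gorenstein. So we may assume that all fibers are Gorenstein.
Then the relative dualizing sheaf is invertible and restricts to the canonical sheaves of the fibers,
which gives $\chi(\cO_X(-K_X))=\chi(\cO_T(-K_T))$.
The higher cohomology groups vanish, on $X$ by Kodaira's theorem, and on $T$ by Demazure's theorem for nef
$\QQ$-Cartier divisors on complete toric varieties \cite[Theorem~9.2.3]{CLS11}.
Finally, $H^0(\cO_T(-K_T))$ has a basis of characters indexed by $\Lambda(\sfp)$;
see \cite[Proposition~4.3.3]{CLS11}.
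\end{proof}

Now let $X$ be a smooth Fano threefold. We recall the meaning of the word \emph{standard} from
\cite[\S 2]{CP22}.

Suppose first that $-K_X$ is very ample. The standard models of $X$ form the mutation class
of rigid maximally-mutable Laurent polynomials assigned to $X$ in \cite[Theorem~4.1]{CKPT21}.
This class is represented by a toric Landau--Ginzburg model $\sfp_0$ with reflexive Newton polytope,
namely a Minkowski polynomial (see \cite{ACGK12,CCGK16}, and \cite{KKPS19,Prz18b} for the toric condition).
We use nothing else about it. Mutations are automorphisms of the field $\CC(x_1,x_2,x_3)$.
So a log Calabi--Yau compactification of any standard model is also one of $\sfp_0$, in the sense of
Section~\ref{section:intro}. The assertion of Theorem~\ref{theorem:main} now follows from
Theorem~\ref{theorem:components} and Proposition~\ref{proposition:reflexive} applied to $\sfp_0$.

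If $-K_X$ is not very ample, then $X$ belongs to one of seven families, which we number as in \cite{IP99}.
Their standard models are listed in the second column of the table below, where
$$
G=\frac{(a+b+1)^6}{ab^2},\qquad Q=\frac{(a+b+1)^4}{ab},\qquad L=a+b+c+1.
$$
(For No.~2.1, see Remark~\ref{remark:misprint}.) We may again replace a model by a mutation of it,
or add a constant to it, without affecting the fiber over infinity.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
\text{No.}&\sfp&\text{inequalities for }\Lambda(\sfp)&|\Lambda(\sfp)|&(-K_X)^3\\
\hline
1.1&\frac{L^6}{abc}&3e_0+e_1+e_2+e_3\leqslant1&4&2\\
2.2&\frac{L^2}{a}+\frac{L^4}{bc}&e_0+e_1\leqslant1,\ \ 2e_0+e_2+e_3\leqslant1&2\cdot3&6\\
\hline
1.11&\frac{G}{c}+c&g+\gamma\leqslant1,\ \ \gamma\geqslant-1&4+2+1&8\\
2.1&G(c+1)+\frac1c&g-\min(\gamma,0)\leqslant1,\ \ \gamma\leqslant1&1+2+2&4\\
10.1&G+c+\frac1c&g\leqslant1,\ \ |\gamma|\leqslant1&2+2+2&6\\
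2.3&\frac{Q(c+1)}{c}+c+1&q+\max(\gamma,0)\leqslant1,\ \ \gamma\geqslant-1&3+3+1&8\\
9.1&Q+c+\frac1c&q\leqslant1,\ \ |\gamma|\leqslant1&3+3+3&12
\end{array}
$$

\begin{proposition}
\label{proposition:seven}
The equality \eqref{equation:count} holds for these seven polynomials.
\end{proposition}

\begin{proof}
The inequalities in the third column are read off from \eqref{equation:block}.
In the first two rows we identify $u\in\ZZ^3$ with $e\in\mathcal{E}_3$.
The inequalities force $e_0=0$, and there are $4$ and $2\cdot 3$ solutions, respectively.

In the other rows we identify $u$ with $(e,\gamma)\in\mathcal{E}_2\times\ZZ$, where $\gamma=v_u(c)$, and put
$$
g=-v_u(G)=3e_0+e_1+2e_2,\qquad q=-v_u(Q)=2e_0+e_1+e_2.
$$
Since $g$ and $q$ are non-negative, we always have $|\gamma|\leqslant1$.
In $\mathcal{E}_2$, the inequalities $g\leqslant0$, $g\leqslant1$, $g\leqslant2$ have $1$, $2$, $4$
solutions, and the inequalities $q\leqslant0$, $q\leqslant1$ have $1$, $3$ solutions.
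This gives the fourth column, whose summands correspond to $\gamma=-1,0,1$.

In every row the result equals $\frac12(-K_X)^3+3$. This is $h^0(\cO_X(-K_X))$ by the Riemann--Roch
formula and Kodaira vanishing.
\end{proof}

Together with Theorem~\ref{theorem:components}, this proves the first part of Theorem~\ref{theorem:main}.

\begin{remark}
\label{remark:misprint}
In \cite[\S 2]{CP22} the model for No.~2.1 is displayed as $G(c+1)^6+\frac1c$.
The exponent $6$ is a misprint. Indeed, let $\sfp=G(c+1)^r+\frac1c$. The constant term of $\sfp$ is $60$,
and that of $(\sfp-60)^2$ is $10260+120r$. The regularized quantum period of this threefold
is $1+10380t^2+\ldots$ (see \cite{CCGK16}), so $\sfp$ can be its model only if $r=1$.
The pencil actually used in the proof of \cite[Proposition~2.4]{CP22} also corresponds to $r=1$,
up to the sign of $G$, which does not affect $\Lambda(\sfp)$.
\end{remark}

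\begin{remark}
\label{remark:QG}
Although we do not need it, Proposition~\ref{proposition:reflexive} remains true for non-reflexive
$\Delta$ if the total space $\mathcal{X}$ of the degeneration is $\QQ$-Gorenstein.
Indeed, $T$ is Kawamata log terminal, hence so is $\mathcal{X}$ near $T$ by inversion of adjunction
\cite[Theorem~5.50]{KM98}. Then the sheaf $\cO_{\mathcal{X}}(-K_{\mathcal{X}})$ is Cohen--Macaulay by
\cite[Corollary~5.25]{KM98}. So its restriction to $T$ is reflexive, and is therefore isomorphic to $\cO_T(-K_T)$.
This sheaf is flat over the base curve, and the rest of the proof is unchanged.
By Theorem~\ref{theorem:components}, Conjecture~\ref{conjecture:main} thus holds in every dimension for all
models whose toric degeneration is $\QQ$-Gorenstein.
\end{remark}

\section{Fano complete intersections in projective spaces}
\label{section:CI}

Suppose that $X\subset\PP^N$ is a complete intersection of multidegree $(d_1,\ldots,d_k)$.
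Put $\iota=N+1-\sum d_i\geqslant1$, so that $\cO_X(-K_X)\cong\cO_X(\iota)$. Givental's model of $X$ is
$$
\sfp=\frac{1}{y_1\cdots y_{\iota-1}}\prod_{i=1}^k
\frac{(x_{i,1}+\ldots+x_{i,d_i-1}+1)^{d_i}}{x_{i,1}\cdots x_{i,d_i-1}}+y_1+\ldots+y_{\iota-1}.
$$
Here \eqref{equation:count} can be checked directly, without the toric condition.

\begin{proposition}
\label{proposition:CI}
One has $|\Lambda(\sfp)|=h^0(\cO_X(\iota))$.
\end{proposition}

\begin{proof}
Encode $u\in\ZZ^n$ by the vectors $(e_{i,0},\ldots,e_{i,d_i-1})\in\mathcal{E}_{d_i-1}$, one for each group of
variables $x_{i,j}$, and by the integers $b_s=v_u(y_s)+1$ for $1\leqslant s\leqslant\iota-1$.
Define $b_0$ by
$$
\sum_{i,j}e_{i,j}+b_0+b_1+\ldots+b_{\iota-1}=\iota.
$$
By \eqref{equation:block}, the value of $v_u$ on the first summand of $\sfp$ is $b_0-1$.
So $u\in\Lambda(\sfp)$ if and only if $b_0,\ldots,b_{\iota-1}\geqslant0$. Hence the map
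$$
u\mapsto\prod_{i,j}z_{i,j}^{e_{i,j}}\prod_{s=0}^{\iota-1}t_s^{b_s}
$$
identifies $\Lambda(\sfp)$ with the set of monomials of degree $\iota$ in the $N+1$ variables $z_{i,j}$, $t_s$
that are not divisible by any of the products $\pi_i=z_{i,0}\cdots z_{i,d_i-1}$.
These monomials form a basis of the degree $\iota$ part of $\CC[z,t]/(\pi_1,\ldots,\pi_k)$.
This ring and the homogeneous coordinate ring of $X$ are both defined by regular sequences of degrees
$d_1,\ldots,d_k$, so they have the same Hilbert function. The degree $\iota$ part of the latter ring is
$H^0(\cO_X(\iota))$, because smooth complete intersections of positive dimension are projectively normal.
\end{proof}

Together with Theorem~\ref{theorem:components}, this proves the second part of Theorem~\ref{theorem:main}.

\section{Toric Fano varieties}
\label{section:toric}

Finally, suppose that $X$ is toric. Let $m_1,\ldots,m_r$ be the primitive generators of the rays of its fan.
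Givental's model is $\sfp=x^{m_1}+\ldots+x^{m_r}$, so that
$$
\Lambda(\sfp)=\big\{u\in\ZZ^n\ \big|\ \langle u,m_i\rangle\geqslant-1\text{ for all } i\big\}.
$$
Since $-K_X$ is the sum of the invariant prime divisors, this set indexes the basis of characters of
$H^0(\cO_X(-K_X))$; see \cite[Proposition~4.3.3]{CLS11}. So \eqref{equation:count} holds, and
Theorem~\ref{theorem:components} gives the last part of Theorem~\ref{theorem:main}.
The crepant resolution of the dual toric variety, which serves in \cite{CP22} to construct a
compactification, plays no role in the argument.

\end{document}
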